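# Spectral zeta functions and Weyl oscillations on p.c.f. fractals without symmetry or spectral decimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplacian of a regular harmonic structure and a self-similar measure on a post-critically finite (p.c.f.) set. In the lattice case its zeta function always extends meromorphically to ℂ. In contrast, on the standard fractals it has a natural boundary for almost every self-similar measure. We also prove the Kigami–Lapidus oscillation conjecture for all dendrites, for all self-similar measures on the standard Sierpiński gaskets, and for all measures outside finitely many hypersurfaces on the other standard fractals. In the last case the rescaled spectrum accumulates on a null set.

## 1. Introduction

### Setting

Let $(K,\{F_i\}_{i\in S})$ be a connected p.c.f. self-similar set with boundary $V_0$. Let $(\mathcal E,\mathcal F)$ be the form of a regular harmonic structure [Ki1], so that
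$$\mathcal E(u)=\sum_i r_i^{-1}\mathcal E(u\circ F_i),\qquad 0<r_i<1 .$$
Let $\mu$ be the self-similar probability measure with weights $\mu_i>0$. Put $\gamma_i=r_i\mu_i$, and define $\alpha=d_S/2\in(0,1)$ by $\sum\gamma_i^\alpha=1$. For a word $w$ we use the usual notation $F_w,r_w,\mu_w,\gamma_w$, and we call $K_w=F_w(K)$ a cell. Put $V_m=\bigcup_{|w|=m}F_w(V_0)$ and $V_*=\bigcup V_m$.

Let $N_D,N_N$ be the Dirichlet and Neumann eigenvalue counting functions. Let $\zeta(s)=\sum_{\lambda_j>0}\lambda_j^{-s}$, for either boundary condition.

The *lattice case* is the case $\gamma_i=\tau^{-k_i}$, with $\tau>1$ and integers $k_i$ of greatest common divisor 1. Kigami and Lapidus [KL], [Ki1, Theorem 4.1.5] proved that $N_D(\lambda)\asymp\lambda^\alpha$ for large $\lambda$. In the lattice case they proved that both counting functions equal $(G(\log\lambda)+o(1))\lambda^\alpha$, with $G$ positive and $\log\tau$-periodic. We write
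$$\mathcal N(\lambda)=\lambda^\alpha G(\log\lambda)=\lim_{n\to\infty}\tau^{-n\alpha}N_D(\tau^n\lambda).$$

Derfel, Grabner and Vogl [DGV] studied two questions.

1. Does $\zeta$ extend meromorphically to ℂ?
2. Is $G$ non-constant whenever $d_S$ is not an integer? This is the Kigami–Lapidus conjecture [KL, p. 105], in the form recorded in [DGV].

### Previous results

Continuation to ℂ was proved in [DGV] under polynomial spectral decimation; see also [Te]. Kajino [Ka] obtained a complete heat trace expansion for the canonical Laplacian on p.c.f. sets with a uniform resistance factor and good symmetry, and on Sierpiński carpets. By Steinhurst and Teplyaev [ST], this gives continuation to ℂ in those cases.

Non-constancy of $G$ is known for the standard Laplacian on gaskets [FS], under suitable spectral decimation [DGV], and when localized eigenfunctions exist. Barlow and Kigami [BK] construct such eigenfunctions from symmetries. On the line, Vladimirov–Sheipak [VS] and Rastegaev [Ra] proved that $\mathcal N$ is singular for Cantor-type measures whose cells are separated by gaps. Special families on the interval are analysed in [Sa1, Te].

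### New results

Let $\pi:S^{\mathbb N}\to K$ be the coding map. Each point of $V_*$ has finitely many addresses, all of the form $\omega=vw^\infty$. The *exponent* of such an address is
$$\theta_\omega=\log r_w/\log\gamma_w\in(0,1).$$

We say that $K$ has *simple boundary* if every $p\in V_0$ is the fixed point of some $F_i$, and $F_i(p)\ne F_j(p)$ for all $p\in V_0$ and $i\neq j$. We then identify $p$ with the letter that fixes it and put $\theta_p=\log r_p/\log\gamma_p$. Examples are the interval with increasing maps and all nested fractals generated by homotheties, including the Sierpiński gaskets, the Vicsek set, the pentagasket and the Lindstrøm snowflake. Neither $\mathcal E$ nor $\mu$ is assumed symmetric.

**Theorem A.** *The function $\zeta$ always extends meromorphically to $\operatorname{Re}s>0$. In the lattice case it extends meromorphically to ℂ.*

**Theorem B.** *Let $K$ have simple boundary, and fix $\mathcal E$. For Lebesgue-almost every $(\mu_i)$ there is $d>0$ such that $\zeta$ is meromorphic in $\operatorname{Re}s>-d$ and has no meromorphic continuation across any point of the line $\operatorname{Re}s=-d$.*

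So the answer to the first question is negative in general, already on the interval and the Sierpiński gasket.

Let $U=\bigcup_{v\in\mathcal U}K_v$, where $\emptyset\neq\mathcal U\subset S^m$, and suppose $U\cap V_0=\emptyset$. Let $\partial U$ be the set of points that have both an address beginning in $\mathcal U$ and an address not beginning in $\mathcal U$. Call $U$ *insulated* if, at each point of $\partial U$, the largest exponents of these two kinds of address differ. Such mismatches also appear in Kigami's study of volume doubling [Ki2].

**Theorem C.** *Assume the lattice case.*

1. *If $K$ contains an insulated set, then $\mathcal N'=0$ almost everywhere.*
2. *The hypothesis of (1) holds on the Sierpiński gasket of any dimension, for every regular harmonic structure and every $\mu$ other than the single measure of the form $\mu_i=r_i^h$.*
3. *Suppose $K$ has simple boundary and the $\theta_p$, $p\in V_0$, are distinct. Then the limit spectrum*
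$$\Sigma=\bigcap_{\ell}\overline{\bigcup_{n>\ell}\tau^{-n}\{\lambda_j\}_j}$$
*has Lebesgue measure zero. In particular $\mathcal N'=0$ almost everywhere, and $\limsup\lambda_{j+1}/\lambda_j>1$.*

The last inequality says that there are spectral gaps in the sense of Strichartz [St]. For the standard gasket energy, the measure omitted in (2) is the uniform one, which is covered by [FS].

**Theorem D.** *Assume the lattice case, and let $K$ be a dendrite, that is, suppose it contains no simple closed curve. Then $G$ is not real-analytic, unless $K$ is an arc and $\mu_i=r_i$ for all $i$. In that case the operator is the ordinary Laplacian on an interval, and $d_S=1$.*

**Corollary.** *In the cases covered by Theorems C and D, apart from the ordinary interval, $G$ is non-constant and $\zeta$ has infinitely many poles on $\operatorname{Re}s=d_S/2$.*

*Proof.* In these cases $G$ is not real-analytic. Since $\mathcal N$ is monotone, $G$ cannot agree almost everywhere with a trigonometric polynomial. So infinitely many Fourier coefficients $\widehat G(k)$ are non-zero. Put $s_k=\alpha+2\pi ik/\log\tau$. Partial summation gives $\sigma\zeta(s_k+\sigma)\to s_k\widehat G(k)$ as $\sigma\downarrow0$. ∎

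I do not prove the Kigami–Lapidus conjecture in full. For example, non-symmetric fractals with loops and with $\mu_i=r_i^h$ are not covered.

## 2. Boundary matrices at high energy

We use the following standard facts from [Ki1, Chapters 1–3].

* If neither of $v,w$ is a prefix of the other, then $K_v\cap K_w=F_v(V_0)\cap F_w(V_0)$. The set $\pi^{-1}(V_0)$ is finite and is mapped into itself by the shift. Every non-empty open set contains a cell.
* $\mathcal F\subset C(K)$, and a continuous $u$ lies in $\mathcal F$ if and only if all $u\circ F_i$ do. The form $\mathcal E$ is a Dirichlet form that vanishes exactly on constants.
* The resistance metric $R$ induces the topology of $K$. We have $|u(x)-u(y)|^2\le R(x,y)\mathcal E(u)$ and $\operatorname{diam}_RK_w\le Cr_w$.

Norms and inner products of functions are those of $L^2(\mu)$. For $z>0$ let $\mathcal E_z=\mathcal E+z\|\cdot\|^2$, and let $g_z(x,y)$ be its reproducing kernel. For finite $X\subset K$, define a symmetric matrix by
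$$A_X(z)[a]=\min\{\mathcal E_z(u):u|_X=a\}.$$
Its inverse is $(g_z(x,y))_{x,y\in X}$. Put $Q=A_{V_0}$.

A *partition* $\Lambda$ is a finite set of words containing exactly one prefix of each infinite word. With $V_\Lambda=\bigcup_{w\in\Lambda}F_w(V_0)$, self-similarity gives
$$A_{V_\Lambda}(z)[a]=\sum_{w\in\Lambda}r_w^{-1}Q(\gamma_wz)[a\circ F_w].\tag{1}$$
This is the renormalization studied by Sabot [Sa2]. For $z>1$, let $\Lambda(z)$ be the partition formed by the minimal words with $\gamma_wz\le1$.

Write $f\approx g$ if $f(z)-g(z)=O(\exp(-cz^c))$ as $z\to\infty$, for some $c>0$.

**Lemma 1.** *For fixed $m$, $A_{V_m}(z)\approx\operatorname{diag}(1/g_z(x,x))$.*

*Proof.* We use the decay of inverses of banded matrices, as in [DMS]. Take $\Lambda=\Lambda(z)$ and define
$$D(x)=\sum_{w\in\Lambda,\;x\in K_w}r_w^{-1}\ge1,\qquad B=D^{-1/2}A_{V_\Lambda}(z)D^{-1/2}.\tag{2}$$
We have $c\le Q(s)\le C$ for $\min\gamma_i\le s\le1$. By (1), $c\le B\le C$. Hence $B^{-1}=C^{-1}\sum_k(1-B/C)^k$, with geometric convergence.

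The $(x,y)$ entry of the $k$th term vanishes unless $x$ and $y$ are joined by a chain of at most $k$ cells of $\Lambda$. Each such cell has diameter at most $Cz^{-\kappa}$, where $\kappa=\min_i\log r_i/\log\gamma_i$. Thus $g_z(x,y)\approx0$ for distinct $x,y\in V_m$. Also $1/z\le g_z(x,x)\le C$ for $z\geq1$. Inverting the matrix $(g_z(x,y))$ proves the lemma. ∎

**Lemma 2.** *There are positive continuous functions $m_\omega$ on $(0,\infty)$, for $\omega\in\pi^{-1}(V_*)$, such that*
$$m_{v\omega}(z)=r_v^{-1}m_\omega(\gamma_vz),\qquad \frac1{g_z(x,x)}\approx M_x(z):=\sum_{\pi(\omega)=x}m_\omega(z).\tag{3}$$
*In particular, if $\omega=vw^\infty$ then $m_\omega(e^t)=e^{\theta_\omega t}P_\omega(t)$, where $P_\omega$ is positive and has period $-\log\gamma_w$.*

*Proof.* By Lemma 1 and (1), for $x\in V_m$,
$$1/g_z(x,x)\approx\sum_{|v|=m,\ q\in V_0,\ F_v(q)=x}r_v^{-1}Q_{qq}(\gamma_vz).\tag{4}$$

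Let $\omega=w^\infty\in\pi^{-1}(V_0)$ and $p=\pi(\omega)$. A second address $\omega'$ of $p$ would produce infinitely many addresses $w^k\omega'$. So $p$ has only one address, and (4) gives $Q_{pp}(z)\approx r_w^{-1}Q_{pp}(\gamma_wz)$. Therefore
$$m_\omega(z)=\lim_{n\to\infty} r_w^nQ_{pp}(\gamma_w^{-n}z)$$
exists locally uniformly. It satisfies $m_\omega\approx Q_{pp}$ and $m_\omega(\gamma_wz)=r_wm_\omega(z)$, and so it is positive.

Write this periodic address as $\omega=i\omega'$. By (4), $m_\omega(z)\approx r_i^{-1}m_{\omega'}(\gamma_iz)$. Both sides obey the same scaling law, so they are equal. The first formula in (3) therefore defines $m_\omega$ consistently for all addresses. The second follows from (4), with $m$ so large that the addresses of $x$ have distinct prefixes of length $m$ and periodic remainders. ∎

For a non-empty closed set $X$, put $\mathcal F_X=\{u\in\mathcal F:u|_X=0\}$. Let $\Delta_X(z)=\prod(1+z/\lambda_j)$, the product being over the eigenvalues of $\mathcal E$ on $\mathcal F_X$. Let $\Delta_\emptyset(z)=z\prod_{\lambda_j>0}(1+z/\lambda_j)$, using the Neumann eigenvalues. These products converge because $\alpha<1$.

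**Lemma 3.** *For finite sets $X\subset Y$ there is $c>0$ such that*
$$\Delta_X(z)=c\,\Delta_Y(z)\det\big(A_Y(z)|_{Y\setminus X}\big).$$

*Proof.* On $(\mathcal F_X,\mathcal E_1)$ the $L^2$ form is represented by a trace class operator $T$, and $\det(1+(z-1)T)=\Delta_X(z)/\Delta_X(1)$. Split $\mathcal F_X$ into $\mathcal F_Y$ and its finite-dimensional orthogonal complement, and apply Schur's determinant formula. Up to a change of basis independent of $z$, the Schur complement is $A_Y(z)|_{Y\setminus X}$. ∎

## 3. Proof of Theorem A

Put
$$f(z)=\log\frac{\Delta_{V_0}(z)}{\prod_i\Delta_{V_0}(\gamma_iz)},\qquad f_0(z)=\log\frac{\Delta_\emptyset(z)}{z\,\Delta_{V_0}(z)}.$$
Both are $O(z)$ at $0$. Since $\Delta_{V_1}(z)=\prod_i\Delta_{V_0}(\gamma_iz)$, Lemmas 1–3 give
$$f\approx\text{const}+\sum_{x\in V_1\setminus V_0}\log M_x,\qquad f_0\approx\text{const}-\log z+\sum_{p\in V_0}\log M_p.\tag{5}$$

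We have $\int_0^\infty\log(1+z)z^{-s-1}dz=\pi/(s\sin\pi s)$. Hence, for $\alpha<\operatorname{Re}s<1$,
$$\Big(1-\sum_i\gamma_i^s\Big)\zeta_D(s)=\frac{s\sin\pi s}{\pi}\int_{-\infty}^\infty f(e^t)e^{-st}\,dt.\tag{6}$$
The same right side, with $f_0$ in place of $f$, equals $\zeta_N-\zeta_D$.

The integrals over $t<0$ are holomorphic for $\operatorname{Re}s<1$. Those over $t>0$ are holomorphic for $\operatorname{Re}s>0$, because $\log M_x(e^t)=O(1+t)$. This proves the first assertion.

In the lattice case, the functions $P_\omega$ occurring in (5) have a common period $T$. Fix $x$. Let $\theta$ be its largest exponent, and let $P$ be the sum of its $P_\omega$ with that exponent. Then
$$\log M_x(e^t)=\theta t+\log P(t)+\log\Big(1+\sum_{\theta_\omega<\theta}e^{-(\theta-\theta_\omega)t}\frac{P_\omega(t)}{P(t)}\Big).\tag{7}$$
For any $b>0$, the last term is a finite sum of terms $e^{-at}h(t)$ with $h$ of period $T$, plus $O(e^{-bt})$. The Laplace transform of $e^{-at}h(t)$ is
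$$(1-e^{-(s+a)T})^{-1}\int_0^Te^{-(s+a)t}h(t)\,dt,$$
which is meromorphic in ℂ. So are the transforms of $\theta t$ and $\log P$. The errors in (5) contribute entire functions. Thus $\zeta$ is meromorphic in $\operatorname{Re}s>-b$ for every $b$. ∎

## 4. Proof of Theorem B

Let $K$ have simple boundary. Write $m_p,P_p$ for $m_{p^\infty},P_{p^\infty}$, and put $T_i=-\log\gamma_i$. The natural boundary will come from a quotient $P_q/P_p$ in (7) with incommensurable periods. The main task is to show that no Fourier coefficient vanishes. We do this with a quasi-analyticity argument of Beurling's type.

**Lemma 4.** *Let $a,a_n$ be functions on an open convex set $\Omega\subset\mathbb R^k$. Suppose that each compact subset of $\Omega$ has constants $c,C>0$ such that, for large $n$:*

* *$|a-a_n|\le C\exp(-ce^{cn})$ on that subset;*
* *$a_n$ extends holomorphically, with bound $C$, to the complex ball of radius $c/n$ about each of its points.*

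*If $a$ vanishes on a set of positive measure, then $a\equiv0$.*

*Proof.* By polar coordinates, each point of $\Omega$ lies on a line that meets the zero set in positive length. It therefore suffices to work on a compact segment whose interior contains a density point $t_0$ of the zero set.

We use a standard consequence of the two-constants theorem. There is an absolute constant $\beta\in(0,1)$ with the following property. Suppose $h$ is holomorphic with $|h|\le1$ on the disc $|z-t|<\rho$, and $|h|\le\eta$ on a subset of $[t-\rho/2,t+\rho/2]$ of length $\rho/4$. Then $|h|\le\eta^\beta$ on that whole interval.

Apply this to $a_n/C$ with $\rho=c/n$, first at $t_0$ and then in steps of $\rho/2$. For $|t-t_0|\le b$ we obtain
$$|a_n(t)|\le C\exp\big(-ce^{cn}\beta^{1+2bn/c}\big).$$
This tends to $0$ if $e^c\beta^{2b/c}>1$. So $a$ vanishes within a fixed distance $b$ of $t_0$. Repeating the argument covers the segment. ∎

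**Lemma 5.** *For almost every $\mu$, all Fourier coefficients of $P_p$ and of $1/P_p$ are non-zero.*

*Proof.* Fix an integer $k$ and a sign. On the open simplex of weights, consider
$$a(\mu)=\int_0^1P_p(uT_p)^{\pm1}e^{-2\pi iku}\,du.$$

*Step 1: $Q$ is analytic in $(z,\mu)$.* Fix $x_0\in K$. For complex weights with $\sum\mu_i=1$, put
$$I_\mu(\varphi)=\lim_{n\to\infty}\sum_{|w|=n}\mu_w\varphi(F_wx_0).$$
Consecutive sums differ by at most $C(\sum|\mu_i|r_i^{1/2})^n\mathcal E(\varphi)^{1/2}$. So, near the real simplex, $I_\mu$ is a bounded functional on $\mathcal F$ that depends holomorphically on $\mu$. For real weights it is integration against $\mu$.

Multiplication is continuous in $\mathcal F$. Hence $\mathcal E(\varphi,\psi)+zI_\mu(\varphi\psi)$ is a holomorphic family of bounded forms. Its Schur complement $Q(z;\mu)$ is holomorphic near each real parameter with $z>0$. In particular, the estimates of Lemmas 1 and 2 are locally uniform in real $\mu$.

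*Step 2: Lemma 4 applies.* Define $a_n$ like $a$, with $P_p(uT_p)$ replaced by
$$r_p^{n+u}/g_z(p,p),\qquad z=z(\mu)=\gamma_p^{-n-u}.\tag{8}$$
By (3), $|a-a_n|\le C\exp(-ce^{cn})$.

Fix a real $\mu^0$ and $u\in[0,1]$. Freeze the partition $\Lambda=\Lambda(z(\mu^0))$ and the weights $D$ in (2). The words of $\Lambda$ have length $O(n)$. Hence, for complex $\mu$ with $|\mu-\mu^0|<\varepsilon/n$, each $\gamma_w(\mu)z(\mu)$ differs from its value at $\mu^0$ by $O(\varepsilon)$.

By Step 1 and (1), $B(\mu)$ is holomorphic on this ball and $\|B(\mu)-B(\mu^0)\|=O(\varepsilon)$. For small fixed $\varepsilon$, the entry $B(\mu)^{-1}(p,p)$ is therefore bounded and bounded away from zero. The expression (8) equals $r_p^{n+u}D(p)/B^{-1}(p,p)$, and $D(p)\asymp r_p^{-n}$. This gives the required extension of $a_n$.

*Step 3: $a\not\equiv0$.* Extension by zero from $K_p$ shows that $r_p^nQ_{pp}(\gamma_p^{-n}z)$ is non-increasing in $n$. Restriction to $K_p$ shows that $r_p^n/g_{\gamma_p^{-n}z}(p,p)$ is non-decreasing. Thus
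$$1/g_z(p,p)\le m_p(z)\le Q_{pp}(z)\qquad(z>0).\tag{9}$$

Let $\mu_p=\varepsilon\to0$, with all other weights equal. Fix $0<u<1$ and put $z=\gamma_p^{-u}$, so that $z\to\infty$ and $\varepsilon z\to0$. The compact set $K^0=\pi((S\setminus\{p\})^{\mathbb N})$ contains $V_0\setminus\{p\}$ and does not contain $p$. Put
$$c_p=\min\{\mathcal E(\varphi):\varphi(p)=1,\ \varphi|_{K^0}=0\}>0,$$
and let $\varphi$ be the minimizer.

The addresses whose first letter $p$ is in position $j+1$ have mass at most $\varepsilon$. At the corresponding points, $\varphi^2\le C(\max r_i)^j$. Thus $\|\varphi\|^2=O(\varepsilon)$, and $\limsup Q_{pp}(z)\le c_p$.

The minimizers defining $1/g_z(p,p)$ then have bounded energy and squared norm $O(1/z)$. They are equicontinuous. Also $\mu$ converges weakly to a measure with support $K^0$. So every uniform limit point of the minimizers vanishes on $K^0$. Lower semicontinuity of $\mathcal E$ gives $\liminf1/g_z(p,p)\ge c_p$.

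By (9), $P_p(uT_p)\to c_pr_p^u$. Monotonicity and the scaling law of $m_p$ bound $P_p^{\pm1}$ uniformly. Hence
$$a(\mu)\to c_p^{\pm1}\frac{r_p^{\pm1}-1}{\pm\log r_p-2\pi ik}\neq0 .$$
Lemma 4 now shows that $a\ne0$ almost everywhere. ∎

*Proof of Theorem B.* Discard the null set of Lemma 5. After discarding the zero sets of countably many non-zero analytic functions, we may also assume the following for all distinct $p,q\in V_0$.

(a) $T_p/T_q$ is irrational.

(b) The differences $\theta_p-\theta_q$ are non-zero, and distinct for distinct ordered pairs.

(c) For all integers $k,l$ and all non-empty $J\subset S^2$,
$$\sum_{(i,j)\in J}c_{ij}\exp\big(-2\pi\sqrt{-1}\,(kT_j/T_q+lT_i/T_p)\big)\ne0,\qquad c_{ij}=\frac{r_i\gamma_j^{\theta_q}}{r_j\gamma_i^{\theta_p}}>0.$$

To justify (b), follow the path in Step 3. The derivative of $\theta_p$ is unbounded, while the derivatives of the other exponents are bounded. So the $\theta_p$ are linearly independent functions of $\mu$.

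To justify (c), take $\gamma_p=\gamma_q$. If $|S|>2$, let this common value tend to $0$ while the other weights stay bounded below. Each ratio in the exponent equals $1$ or tends to $0$. All terms then have positive real part, so the sum is not identically zero.

A point $x\in V_1\setminus V_0$ has addresses $ip^\infty$ with distinct letters $p$. Since $K$ is connected, some such point has at least two addresses. Let $d>0$ be the smallest difference between the two largest exponents at such a point. By (b), all points attaining it have their two leading addresses of the form $ip^\infty,jq^\infty$ for a single pair $(p,q)$. Let $J$ be the set of the corresponding pairs $(i,j)$.

By (5) and (7), for some $d'>d$,
$$f(e^t)=\text{const}\cdot t+(\text{a finite sum of periodic functions})+e^{-dt}h(t)+O(e^{-d't}),$$
where
$$h(t)=\sum_{(i,j)\in J}c_{ij}\,\frac{P_q(t-T_j)}{P_p(t-T_i)}.$$

The function $h$ is uniformly almost periodic. By (a), (c) and Lemma 5, its Bohr coefficient is non-zero at every point $\xi$ of the dense set $2\pi(\mathbb Z/T_q+\mathbb Z/T_p)$. That coefficient equals
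$$\lim_{\sigma\downarrow0}\sigma\int_0^\infty h(t)e^{-(\sigma+i\xi)t}\,dt .$$
So the Laplace transform of $e^{-dt}h(t)$ is holomorphic in $\operatorname{Re}s>-d$, and its singularities are dense on the boundary line. The transforms of the other terms are meromorphic in $\operatorname{Re}s>-d'$. Formula (6) proves the theorem for $\zeta_D$.

Finally, $M_p=m_p$ for $p\in V_0$. So (5) shows that $\zeta_N-\zeta_D$ is meromorphic in ℂ. ∎

## 5. Eigenvalues in short intervals

From now on we assume the lattice case. Put $k_*=\max k_i$, $\mathcal W_k=\{w:\gamma_w=\tau^{-k}\}$ and $\nu_k=|\mathcal W_k|$. The discrete renewal theorem gives $\nu_k\sim c_*\tau^{k\alpha}$ with $c_*>0$.

For $I=(a,b]$ write $\mathcal N(I)=\mathcal N(b)-\mathcal N(a)$, and similarly for other counting functions. Let $H\geq0$ be the Neumann operator, and put $|\varphi|_\lambda^2=\lambda^{-1}\mathcal E(\varphi)+\|\varphi\|^2$.

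Part (c) of the next lemma is a quantitative form of the replication of localized eigenfunctions in [BK].

**Lemma 6.**

(a) *For every interval $I\subset(0,\infty)$, $N_N(I)\le C(\mathcal N(I)+1)$.*

(b) *Each cell $K_v$ has a constant $C_v$ with the following property. Suppose $I=(\lambda-h,\lambda+h]\subset(0,\infty)$ and $\mathcal N(I)\ge C_v$. Then there is $u\in\operatorname{dom}H$, supported in $K_v$ and vanishing on $F_v(V_0)$, with $\|u\|=1$ and $\|(H-\lambda)u\|\le h$.*

(c) *Let $0\ne f\in\mathcal F_{V_0}$ and $0<\eta\le1/4$. Suppose that*
$$|\lambda^{-1}\mathcal E(f,\varphi)-\langle f,\varphi\rangle|\le\eta\|f\|\,|\varphi|_\lambda\quad\text{for all }\varphi\in\mathcal F.\tag{10}$$
*Then $\mathcal N\big((\lambda-3\eta\lambda,\lambda+3\eta\lambda]\big)\ge c_*$.*

In (b), $Hu$ is also supported in $K_v$. Hence $u$ is an equally good approximate eigenfunction after cutting $K$, or imposing Dirichlet conditions, outside $K_v\setminus F_v(V_0)$. Each such problem therefore has an eigenvalue in $\bar I$.

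*Proof.* The partition $\Lambda=\Lambda(\tau^k)$ contains $\mathcal W_k$ and has $O(\tau^{k\alpha})$ words, since $\sum_{w\in\Lambda}\gamma_w^\alpha=1$. Imposing Dirichlet conditions on $V_\Lambda$ gives
$$N_D(\tau^kI)=\sum_{w\in\Lambda}N_D(\gamma_w\tau^kI)+O(\tau^{k\alpha}),$$
uniformly in $I$. Letting $k\to\infty$,
$$c_*N_D(I)-C\le\mathcal N(I)\le C\sum_{0\le j<k_*}N_D(\tau^{-j}I)+C.\tag{11}$$
This proves (a), because $0\le N_N-N_D\le|V_0|$.

For (b), choose $j_0$ such that $K_v$ contains a cell $K_w$ with $\gamma_w=\tau^{-j}$ for every $j\ge j_0$. Apply (11) to $\tau^{-j_0}I$. If $C_v$ is large, one of these cells has more than $|V_0|$ Dirichlet eigenvalues in $I$. Some non-zero combination of the corresponding eigenfunctions has zero normal derivative at every boundary point of that cell. Extend it by zero and normalize.

For (c), let $u=\sum_{w\in\mathcal W_k}c_w\mu_w^{-1/2}f\circ F_w^{-1}$, with each copy extended by zero. These functions form a space of dimension $\nu_k$. We have
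$$\sum_{w\in\mathcal W_k}\mu_w|\varphi\circ F_w|_\lambda^2\le|\varphi|^2_{\tau^k\lambda}.$$
By scaling and Cauchy–Schwarz, $u$ satisfies (10) with $\tau^k\lambda$ in place of $\lambda$. In a Neumann eigenbasis, with $t_j=\lambda_j/(\tau^k\lambda)$, this says
$$\sum_j\frac{(t_j-1)^2}{t_j+1}|u_j|^2\le\eta^2\sum_j|u_j|^2.$$
The fraction exceeds $\eta^2$ whenever $|t_j-1|>2\eta$. So at least $\nu_k$ indices satisfy $|t_j-1|\le2\eta$. Let $k\to\infty$. ∎

## 6. Proof of Theorem C

### Part (1)

We show that copies of $U$ can be detached at a small cost in trace norm. The idea of deducing singularity from a small spectral shift appears, for Cantor strings, in [VS, Ra].

At $x\in\partial U$, call the side with the smaller maximal exponent *light* and the other side *heavy*. Denote these exponents by $\theta_-<\theta_+$. Let $d>0$ be the minimum of $\theta_+-\theta_-$ over $\partial U$. Let $N_U$ count the eigenvalues on $U$, with a Dirichlet condition where $U$ is light and no condition where it is heavy.

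Fix a large $z$ and put $Z=\tau^kz$. Choose a partition containing all words $wv$ with $w\in\mathcal W_k$ and $v\in S^m$. Regard functions as families of functions on its cells, subject to matching conditions at the vertices. At each point $F_w(x)$ with $w\in\mathcal W_k$ and $x\in\partial U$, replace the condition $u_{\rm light}=u_{\rm heavy}$ by $u_{\rm light}=0$. Do this one point at a time.

Consider one step. Let $\mathcal H$ be the space in which neither condition is imposed at this point, with inner product $\mathcal E_Z$. The two evaluation functionals on $\mathcal H$ satisfy
$$\|\mathrm{ev}_{\rm heavy}\|^2\le Cr_wz^{-\theta_+},\qquad\|\mathrm{ev}_{\rm light}\|^2\ge cr_wz^{-\theta_-}.$$
For the first bound, keep only the energy of a heavy cell $K_{wv}$ that carries the exponent $\theta_+$. This gives the bound $r_{wv}\,g_{\gamma_vz}(q,q)$, where $F_v(q)=x$, and (3) applies. For the second, test with the minimizer that equals $1$ at the light vertex and $0$ at all other vertices. Its energy is the sum of $r_{wv}^{-1}Q_{qq}(\gamma_vz)$ over the light cells, and Lemma 1 and (3) apply.

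The old and new form domains are therefore hyperplanes of $\mathcal H$ at an angle $O(z^{-d/2})$. Their orthogonal projections $P,P'$ differ by $O(z^{-d/2})$ in trace norm. Let $J:\mathcal H\to L^2$ be $\sqrt Z$ times the inclusion, so that $\|J\|\le1$. Then $JPJ^*$ and $JP'J^*$ have eigenvalues $Z/(\lambda_j+Z)$ and $Z/(\lambda_j'+Z)$.

By Lidskii's inequality, the $\ell^1$ distance between ordered eigenvalue sequences is at most the trace norm of the difference of the operators. So the old and new counting functions satisfy
$$\int_0^\infty|N_{\rm old}(t)-N_{\rm new}(t)|\frac{Z\,dt}{(t+Z)^2}\le Cz^{-d/2}.$$

After all $\nu_k|\partial U|$ steps, $\nu_k$ copies of $U$ have split off. Hence there is a non-decreasing function $n_k$ with
$$\int_0^\infty\big|N_N(\tau^kt)-\nu_kN_U(t)-n_k(t)\big|\frac{z\,dt}{(t+z)^2}\le C\nu_kz^{-d/2}.$$
Take increments over $(t,t+h]$, where $0<h\le z$, and use the monotonicity of $n_k$. Dividing by $\nu_k$ and letting $k\to\infty$, Fatou's lemma gives
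$$\int_{z/2}^{2\tau z}\Big[N_U((t,t+h])-c_*^{-1}\mathcal N((t,t+h])\Big]_+dt\le Cz^{1-d/2}.\tag{12}$$

Suppose that $\mathcal N'>0$ on a set of positive measure. By Egorov's theorem there is a set $A\subset[1,\tau]$ of positive measure on which $0<a\le\mathcal N'\le b$ and the difference quotients converge uniformly. Take $z=\tau^\ell$ and $\delta=z^{1-\alpha}$. Since $\mathcal N(z\lambda)=z^\alpha\mathcal N(\lambda)$,
$$\mathcal N(\lambda+s\delta)-\mathcal N(\lambda)=s\,\mathcal N'(\lambda/z)+o(1)\qquad(\ell\to\infty),\tag{13}$$
uniformly for $\lambda\in zA$ and bounded $s$.

By Lemma 6(b) there is a fixed $L$ such that, for large $\ell$ and every $\lambda\in zA$, the problem on $U$ has an eigenvalue $E\in[\lambda,\lambda+L\delta]$. Put $h=\eta\delta$, where $0<\eta<\min(1,c_*/(4b))$. By (13), the integrand in (12) is at least $1/2$ on $(E-h,E)$.

The set $zA$ contains at least $cz/\delta$ points that are more than $(L+1)\delta$ apart. The corresponding intervals $(E-h,E)$ are disjoint. So the left side of (12) is at least $c'z$, which is a contradiction for large $\ell$. ∎

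### Part (2)

On a gasket, $F_i(j)=F_j(i)$ for $i\ne j$. The $\theta_i$ are all equal exactly when $\mu_i=r_i^h$ for some $h$. Otherwise, let $\mathcal C\subsetneq S$ be a non-empty level set of $j\mapsto\theta_j$. Choose $i\notin\mathcal C$ and put $U=\bigcup_{j\in\mathcal C}K_{ij}$.

This set misses $V_0$. Each point of $\partial U$ has either the addresses $ij^\infty,ji^\infty$ or the addresses $ijl^\infty,ilj^\infty$, where $j\in\mathcal C$ and $l\notin\mathcal C$. In both cases the two exponents differ. ∎

### Part (3)

Let $h_a$ be the harmonic function with boundary values $a$, and let $(\lambda_j,\varphi_j)$ be the Dirichlet eigenpairs. Minimizing in this basis gives
$$Q(z)[a]=\mathcal E(h_a)+\sum_j\frac{z\lambda_j}{z+\lambda_j}|\langle h_a,\varphi_j\rangle|^2.$$
This continues $Q$ meromorphically. For $z=-is$ with $s>0$, all the terms lie in one quadrant. Hence $|Q(-is)[a]|\asymp Q(s)[a]$ for all complex $a$, with absolute constants.

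Put $D_s=\operatorname{diag}(m_p(s))$ and $\Phi_s(\lambda)=D_s^{-1/2}Q(-\lambda s)D_s^{-1/2}$. By Lemmas 1 and 2, $\Phi_s(-1)$ tends to the identity as $s\to\infty$. So $\Phi_s(i)$ and the inverses of all its principal submatrices are bounded, uniformly for large $s$.

As functions of $\lambda$, the matrix $-\Phi_s$ and these inverses are matrix Herglotz functions. For a scalar Herglotz function $\phi$, Kolmogorov's weak-type inequality gives
$$|\{\lambda\in(1,\tau):|\phi(\lambda)|\ge b\}|\le C|\phi(i)|/b.\tag{14}$$

Let $d=\min_{p\ne q}|\theta_p-\theta_q|$. Fix a large $\ell$ and put $b=\tau^{\ell d/5}$. Let $\mathcal G_\ell$ be the open set of $\lambda\in(1,\tau)$ such that, for each $s=\tau^{\ell-j}$ with $0\le j<k_*$:

* $\lambda s$ is not a Dirichlet eigenvalue;
* $\Phi_s(\lambda)$ has norm less than $b$, and all its principal submatrices have inverses of norm less than $b$.

By (14) and polarization, $|(1,\tau)\setminus\mathcal G_\ell|\le C/b$. It suffices to show that $\tau^n\mathcal G_\ell$ contains no eigenvalue for any $n>\ell$.

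Put $Z=\tau^n$ and $\Lambda=\Lambda(\tau^{n-\ell})$. Each $\gamma_wZ$ with $w\in\Lambda$ is one of the numbers $s$ above. Suppose $\lambda\in\mathcal G_\ell$ and $\lambda Z$ is a Neumann eigenvalue. No cell of $\Lambda$ has $\lambda Z$ as a Dirichlet eigenvalue. So the eigenfunction restricts to a non-zero null vector of $A_{V_\Lambda}(-\lambda Z)$.

Every $x\in V_\Lambda$ has a unique address $\omega(x)$ of largest exponent. Assign $x$ to the word of $\Lambda$ that is a prefix of $\omega(x)$. If $x$ has another address $\omega$, then $x=F_v(x_0)$ with $x_0\in V_1\setminus V_0$ and $\gamma_vZ\ge c\tau^\ell$. By (3),
$$m_\omega(Z)/m_{\omega(x)}(Z)\le C(\gamma_vZ)^{-d}\le C'\tau^{-\ell d}.$$

Multiply $A_{V_\Lambda}(-\lambda Z)$ on both sides by $\operatorname{diag}(m_{\omega(x)}(Z)^{-1/2})$. By (1) and (3), the cell $K_w$ contributes $\Phi_{\gamma_wZ}(\lambda)$ with rescaled rows and columns. The scaling factor is $1$ at the vertices assigned to $w$ and $O(\tau^{-\ell d/2})$ at the others. Each vertex lies in at most $|V_0|$ cells.

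The resulting matrix is thus a direct sum of principal submatrices of the matrices $\Phi_s(\lambda)$, plus an error of norm at most $Cb\tau^{-\ell d/2}$. The direct sum has an inverse of norm at most $b$. For large $\ell$ we have $Cb^2\tau^{-\ell d/2}<1$, so the matrix is invertible. This is a contradiction. For Dirichlet conditions, delete the rows and columns of $V_0$.

Thus $\Sigma\cap\mathcal G_\ell=\emptyset$ for all large $\ell$. Since $\tau\Sigma=\Sigma$, the set $\Sigma$ is null. It supports $d\mathcal N$, and any interval in $\mathcal G_\ell$ gives the asserted gaps. ∎

## 7. Proof of Theorem D

We first show that smoothness of $\mathcal N$ prevents the Green function from being very small between $V_0$ and a fixed cell. We then show that on a dendrite it is very small.

Continue $g_{-z}(x,y)=\sum_j\varphi_j(x)\varphi_j(y)/(\lambda_j-z)$ meromorphically, now using the Neumann eigenpairs. Given $E>0$, put $E_n=\tau^nE$, $\delta_n=\tau^{n(1-\alpha)}$ and
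$$\Omega_n(L,\varepsilon)=\{z\in\mathbb C:|z-E_n|\le L\delta_n,\ \operatorname{dist}(z,\operatorname{spec}H)\ge\varepsilon\delta_n\}.$$

**Lemma 7.** *Suppose $\mathcal N$ is $C^1$ and $\mathcal N'(E)>0$. Then there is no cell $K_v$ and sequence $n\to\infty$ along which, for all $L,\varepsilon>0$,*
$$\sup\{|g_{-z}(p,y)|:p\in V_0,\ y\in K_v,\ z\in\Omega_n(L,\varepsilon)\}=o(\tau^{-n}).\tag{15}$$

*Proof.* Suppose (15) holds, and write $\delta=\delta_n$. As in (13), $\mathcal N(E_n+s\delta)-\mathcal N(E_n)\to s\mathcal N'(E)$ locally uniformly in $s$.

By Lemma 6(b), there is a fixed $L$ and, for large $n$, a unit vector $u$ supported in $K_v$ with $\|(H-E_n)u\|\le L\delta$. At least $3/4$ of its spectral mass lies within $2L\delta$ of $E_n$. By Lemma 6(a), at most $M$ eigenvalues lie within $3L\delta$ of $E_n$, with $M$ independent of $n$.

Fix a small $\varepsilon$, and surround these eigenvalues by discs of radius $\varepsilon\delta$. Some component of the union has boundary in $\Omega_n(3L,\varepsilon)$ and has a spectral projection $\Pi$ with $\|\Pi u\|^2\ge3/(4M)$. Put $f=\Pi u/\|\Pi u\|$, and let $\lambda$ be an eigenvalue in that component. Then
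$$\|(H-\lambda)f\|\le2M\varepsilon\delta.$$
Writing $\Pi$ as a contour integral of the resolvent and using (15) gives $\max_{V_0}|f|=o(\delta/\lambda)$.

Subtract from $f$ the harmonic function with the same boundary values. The result satisfies (10) with $\eta=3M\varepsilon\delta/\lambda$, for large $n$. Lemma 6(c) gives $c_*\le18M\varepsilon\,\mathcal N'(E)+o(1)$. This is false for small $\varepsilon$. ∎

From now on $K$ is a dendrite, and $[x,y]$ denotes the unique arc between two points.

We use locality in the following form. If $u\in\mathcal F$ vanishes on the boundary of an open set $O$, then $u1_O\in\mathcal F$. If $uv=0$, then $\mathcal E(u,v)=0$. For the truncations $\operatorname{sgn}(u)(|u|-\varepsilon)_+$, both statements follow by decomposing $K$ into small cells. The general case follows by letting $\varepsilon\to0$.

The next lemma is a continuous version of the cofactor formula for trees.

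**Lemma 8.** *For $x\ne y$, $g_z(x,y)=\Delta_{[x,y]}(z)/\Delta_\emptyset(z)$.*

*Proof.* It suffices to treat $z>0$. Let $X=\{x=x_0,\dots,x_k=y\}$ be ordered along $[x,y]$. Let $h_i^z$ be the $\mathcal E_z$-minimizing extension of $1_{x_i}$ from $X$, so that $0\le h_i^z\le1$.

By locality, for $l\ne i$ the function $h^z_i$ vanishes outside the component of $K\setminus\{x_l\}$ containing $x_i$. Hence $A=A_X$ is tridiagonal. The cofactor formula and Lemma 3 give
$$g_z(x,y)=\frac{\prod_i(-A_{i,i+1}(z))}{\det A(z)}=\frac{\Delta_X(z)}{\Delta_\emptyset(z)}\prod_i\frac{A_{i,i+1}(z)}{A_{i,i+1}(0)}.$$
The constant in the last expression is fixed by the fact that $zg_z\to1$ as $z\to0$.

Now $A_{i,i+1}(0)=-1/R(x_i,x_{i+1})$ and
$$A_{i,i+1}(z)=A_{i,i+1}(0)+z\langle h_i^z,h_{i+1}^0\rangle .$$
The products $h_i^zh^0_{i+1}$ are non-zero on disjoint sets. So the factors in the last product deviate from $1$ by at most $z\max_iR(x_i,x_{i+1})$ in total.

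Let $X$ increase to a dense subset of $[x,y]$. The product tends to $1$. In $(\mathcal F_{\{x\}},\mathcal E)$, the projections onto $\mathcal F_X$ converge strongly to the projection onto $\mathcal F_{[x,y]}$. The $L^2$ form is trace class, so $\Delta_X\to\Delta_{[x,y]}$. ∎

Assume that $G$ is real-analytic. Then $\mathcal N'>0$ outside a discrete subset of $(0,\infty)$. We establish (15) in every case except the ordinary interval.

### Case 1: $K$ is not an arc

Fix distinct $q,q'\in V_0$. Each component of $K\setminus[q,q']$ is open and has exactly one boundary point, its *root*, on $[q,q']$. Collapsing each component to its root is a continuous retraction onto $[q,q']$ [Na, Chapter X].

The roots are dense in $[q,q']$. Otherwise some open subarc would be open in $K$ and would contain a cell, which would make $K$ an arc. So we can choose a component $B_{qq'}$ whose closure misses $V_0$.

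Apply Lemma 6(b) to $\tau^jI$, where $j$ is large and $\mathcal N'>0$ on $\bar I$. This shows that the Dirichlet problem on $B_{qq'}$ has an eigenvalue $E_{qq'}$ with $\mathcal N'(E_{qq'})>0$.

Take one of these components, with root $b$, and a point $y_0$ in it. Let $b'$ be an interior point of $[b,y_0]$. Choose a cell $K_v$ in the component of $K\setminus\{b'\}$ containing $y_0$. Then every arc $[p,y]$ with $p\in V_0$ and $y\in K_v$ contains $[b,b']$.

The points of $V_{\Lambda(\tau^k)}$ divide $[b,b']$ into subarcs, each contained in one cell of $\Lambda(\tau^k)$. Except for the first and last, these subarcs have the form $F_w([q,q'])$. Each has diameter $O(\tau^{-\kappa k})$, and each cell contains at most $|V_0|$ of those of this form. There are finitely many pairs $(q,q')$ and at most $k_*$ values of $\gamma_w$.

By the pigeonhole principle there are a fixed pair $(q,q')$ and infinitely many $n$ such that
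$$F_w([q,q'])\subset[b,b']\quad\text{for at least }c\tau^{\kappa n}\text{ words }w\in\mathcal W_n .$$

Put $E=E_{qq'}$. For these words, the open sets $F_w(B_{qq'})$ are disjoint. Each has its only boundary point in the interior of $F_w([q,q'])\subset[p,y]$, and so each misses $[p,y]$. By locality, each carries an eigenfunction of the problem on $\mathcal F_{[p,y]}$ with eigenvalue $E_n$. Therefore $\Delta_{[p,y]}(-z)$ vanishes at $E_n$ to order at least $c\tau^{\kappa n}$.

Fix $L\ge1$ and consider
$$\psi(z)=g_{-z}(p,y)\prod_{|\lambda_j-E_n|\le3L\delta_n}\frac{\lambda_j-z}{\delta_n}.$$
By Lemma 6(a), the number of factors is bounded. We also have
$$\sum_j\frac{|\varphi_j(p)\varphi_j(y)|}{\lambda_j+1}\le\sup_xg_1(x,x)<\infty.$$
Hence $\psi$ is holomorphic and $O(E_n)$ on the disc $|z-E_n|\le2L\delta_n$.

By Lemma 8, $\psi$ vanishes at the centre to order at least $c\tau^{\kappa n}$. Schwarz's lemma gives $|\psi|\le CE_n2^{-c\tau^{\kappa n}}$ on the disc of half the radius. On $\Omega_n(L,\varepsilon)$ the finite product is bounded below. This proves (15), contradicting Lemma 7.

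### Case 2: $K$ is an arc

The cells are subarcs meeting at their endpoints. So $V_0$ is the pair of endpoints of $K$, and the series law gives $\sum r_i=1$. By Cauchy–Schwarz, $\sum\gamma_i^{1/2}\le1$, with equality only when $\mu_i=r_i$ for all $i$.

In the case of equality, parametrizing $K$ by $\mu$-length turns $\mathcal E$ into a multiple of $\int|u'|^2$. This is the stated exception. Otherwise $\alpha<1/2$, and we argue as in the Thouless formula.

Put $\mathcal L(\lambda)=\int_0^\infty\log|1-\lambda/t|\,d\mathcal N(t)$. The function $\lambda^{-\alpha}\mathcal L(\lambda)$ is continuous and periodic in $\log\lambda$. If $\bar G$ is the mean of $G$, its mean is
$$\alpha\bar G\int_0^\infty\log|1-1/t|\,t^{\alpha-1}dt=\pi\bar G\cot\pi\alpha>0 .$$
So we can choose $E$ with $\mathcal L(E)>0$ and $\mathcal N'(E)>0$.

Let $K_v$ be a cell that misses $V_0$. Take any $p\in V_0$, $y_n\in K_v$ and $z_n\in\Omega_n(L,\varepsilon)$. After passing to a subsequence, $y_n\to y$. Let
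$$\sigma_n=\tau^{-n\alpha}\sum_{\lambda_j>0}\delta_{\lambda_j/\tau^n}$$
be the rescaled counting measure of $H$. Define $\sigma_n'$ in the same way for the problem on $\mathcal F_{[p,y_n]}$. Both measures give $(0,t]$ mass at most $Ct^\alpha$, and $\sigma_n\to d\mathcal N$ vaguely.

For $x\in V_m$, the closure of $K\setminus[p,x]$ is a union of cells $K_w$ of level $m$. Its rescaled counting function therefore tends to $\chi(x)\mathcal N$, where $\chi(x)$ is the sum of $\gamma_w^\alpha$ over these cells. The function $\chi$ extends continuously and monotonically to $K$, and $\chi<1$ away from $p$. Monotonicity of the counting functions in $x$ gives $\sigma_n'\to\chi(y)\,d\mathcal N$.

Since $z_n/\tau^n\to E$, upper semicontinuity of the logarithmic kernel gives
$$\limsup\tau^{-n\alpha}\log|\Delta_{[p,y_n]}(-z_n)|\le\chi(y)\mathcal L(E).$$
Here the bound $Ct^\alpha$ controls the integrals near $0$ and $\infty$.

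By Lemma 6(a), $\sigma_n(I)\le C(|I|+\tau^{-n\alpha})$ for intervals $I$ near $E$. Moreover, $\sigma_n$ has no mass within $\varepsilon\tau^{-n\alpha}$ of $z_n/\tau^n$. So the disc of any small radius $\rho$ about $z_n/\tau^n$ has $\sigma_n$-mass at most $C_\varepsilon\rho$. The logarithmic singularity is thus uniformly integrable, and
$$\tau^{-n\alpha}\log|\Delta_\emptyset(-z_n)|\to\mathcal L(E).$$

By Lemma 8,
$$\limsup\tau^{-n\alpha}\log|g_{-z_n}(p,y_n)|\le-(1-\chi(y))\mathcal L(E)<0 .$$
The sequences were arbitrary, so (15) holds. This contradicts Lemma 7 and completes the proof. ∎
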